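\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\re}{\!\upharpoonright\!}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\ran}{\mathsf{ran}}
\newcommand{\di}{\mathsf{d}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\CDH}{\mathsf{CDH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\QQQ}{\mathbb{Q}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\TTT}{\mathbb{T}}
\newcommand{\ZZZ}{\mathbb{Z}}
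\newcommand{\cccc}{\mathfrak{c}}
\newcommand{\pppp}{\mathfrak{p}}
\newcommand{\tttt}{\mathfrak{t}}

\begin{document}

\title[Countable dense homogeneity of coset spaces]{Countable dense homogeneity of coset spaces and Whitehead's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which coset spaces of locally compact groups are countable dense homogeneous. A separable space $X$ of this kind has the property exactly when:
\begin{itemize}
\item The weight of $X$ is less than $\pppp$,
\item $X$ is totally disconnected or locally arcwise connected.
\end{itemize}
In particular, a compact connected abelian group is countable dense homogeneous if and only if its dual is a Whitehead group of size less than $\pppp$. Hence $\ZFC$ does not decide whether all such groups are tori, and under $\MA+\neg\CH$ one of them is not homeomorphic to any product of metrizable spaces. Using the equality $\pppp=\tttt$, we also prove that every countable dense homogeneous Dugundji compactum has weight less than $\pppp$.
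\end{abstract}

\keywords{Countable dense homogeneous, locally compact group, coset space, Whitehead group, Dugundji compactum, pseudointersection number.}

\maketitle

\tableofcontents

\section{Introduction}\label{section_introduction}

Throughout this article, all spaces and topological groups are Tychonoff, and finite sets count as countable. We write $\HH(X)$ for the homeomorphism group of a space $X$, and $w(X)$ for its weight. A space $X$ is \emph{countable dense homogeneous} ($\CDH$) if it is separable and each of its countable dense subsets is carried onto each of the others by some element of $\HH(X)$. The surveys \cite{arhangelskii_van_mill} and \cite{hrusak_van_mill} describe the subject and its open problems.

Many positive results descend from the following theorem \cite[Theorem 5.2]{anderson_curtis_van_mill}. Here $X$ is \emph{strongly locally homogeneous} if it has a base of open sets $U$ such that any point of $U$ can be sent to any other by an element of $\HH(X)$ which is the identity outside $U$.

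\begin{theorem}[Anderson, Curtis, van Mill]\label{theorem_polish}
If a Polish space is strongly locally homogeneous then it is $\CDH$.
\end{theorem}

For non-metrizable spaces, the pseudointersection number $\pppp$ enters the picture. The two halves of the next result are \cite[Theorem 4]{steprans_zhou} and \cite[Theorem 3.3]{hrusak_zamora_aviles}.

\begin{theorem}[Stepr\={a}ns, Zhou; Hru\v{s}\'{a}k, Zamora Avil\'{e}s]\label{theorem_cubes}
The cube $2^\kappa$ is $\CDH$ if and only if $\kappa<\pppp$.
\end{theorem}

Stepr\={a}ns and Zhou also treated $\RRR^\kappa$ and $[0,1]^\kappa$. Recently, Medini and Stepr\={a}ns \cite[Theorem 7.1]{medini_steprans} found a common generalization, which applies to products of fewer than $\pppp$ sufficiently homogeneous Polish spaces whose countable subsets can be put in general position. They also showed that $\pppp$ is the exact threshold for products \cite[Theorem 8.1]{medini_steprans}. These arguments depend on coordinates: after a preliminary adjustment, the required homeomorphism is built one factor at a time. This leaves open whether the phenomenon is really about products, and whether weight is the only new obstruction once metrizability is dropped.

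Our aim is to answer both questions for the classical homogeneous spaces, namely the quotients $G/H$ of a locally compact group $G$ by a closed subgroup $H$. We will prove that a separable space of this form is $\CDH$ if and only if it has weight less than $\pppp$ and is either totally disconnected or locally arcwise connected. Equivalently, it has weight less than $\pppp$ and is strongly locally homogeneous (see Theorem \ref{theorem_main}). So, in this class, Theorem \ref{theorem_polish} holds up to $\pppp$ and has a converse.

It turns out that there is a second set-theoretic obstruction, which products cannot detect. A compact connected abelian group is $\CDH$ if and only if its dual is a Whitehead group of size less than $\pppp$ (see Corollary \ref{corollary_connected}). Thus the question of whether all these groups are products is equivalent to Whitehead's problem below $\pppp$, and it is independent of $\ZFC$ (see Corollary \ref{corollary_whitehead}).

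Like \cite{steprans_zhou} and \cite{medini_steprans}, we obtain homeomorphisms by applying Bell's Theorem to a poset of finite approximations. In place of coordinates, we use maps of the form $x\mapsto\varphi(\pi(x))x$, where $\pi$ is a Polish quotient map and $\varphi$ takes values in $G$ (see Section~\ref{section_twists}). The difficulty is to get by with countably many such maps while controlling uncountably many neighborhoods, and this is where the Whitehead property is used (see Sections \ref{section_compact} and \ref{section_locally_compact}). The converse is proved in Section \ref{section_obstructions}, where we show that the bound $\pppp$ holds for all Dugundji compacta. We do not settle whether $\ZFC$ proves the existence of a compact $\CDH$ space of weight $\cccc$ (see \cite{hernandez_hrusak_van_mill} and \cite{hrusak_van_mill}), but it follows that no such space is Dugundji. Section \ref{section_optimality} explains why the main result cannot be improved in the obvious directions.

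\section{Background, notation and terminology}\label{section_preliminaries}

We follow \cite{kunen} for set theory and \cite{engelking} for topology. The character of a point is denoted by $\chi(x,X)$. Recall that separable spaces have weight at most $\cccc$, and that two distinct points joined by a path are also joined by an arc. The cardinal $\pppp$ is regular and uncountable, and we will need two theorems about it. The first is due to Bell \cite{bell}: given fewer than $\pppp$ dense subsets of a $\sigma$-centered poset, some filter meets them all. The second is the equality $\pppp=\tttt$ of Malliaris and Shelah \cite{malliaris_shelah}: there is a $\subseteq^\ast$-decreasing sequence of length $\pppp$ of infinite subsets of $\omega$ with no infinite pseudointersection.

We will use the Inductive Convergence Criterion in the form \cite[Theorem 3.1]{medini_steprans}.

\begin{theorem}\label{theorem_convergence}
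Let $(M,\di)$ be a complete metric space, let $h_n\in\HH(M)$ for $n\in\omega$, and write $H_n=h_n\circ\cdots\circ h_0$. If $\di\big(h_{n+1}(m),m\big)\leq 2^{-n}$ and $\di\big(H_{n+1}^{-1}(m),H_n^{-1}(m)\big)\leq 2^{-n}$ for all $n\in\omega$ and $m\in M$, then the $H_n$ converge uniformly to a homeomorphism.
\end{theorem}

We take Haydon's characterization \cite{haydon} as a definition. A \emph{Dugundji compactum} is the last term $F_\tau$ of a continuous inverse system $(F_\alpha:\alpha\leq\tau)$ of compact spaces such that $F_0$ is a singleton, each $F_{\alpha+1}$ is a subspace of $F_\alpha\times[0,1]^\omega$, and each projection $F_{\alpha+1}\longrightarrow F_\alpha$ is open and onto. All the maps $F_\tau\longrightarrow F_\alpha$ are then open. Their fibers are again Dugundji, as one sees by restricting the system.

Part $(1)$ below is from \cite{uspenskii}. The other parts hold because Dugundji compacta are dyadic (see \cite{haydon} and \cite[Problem 3.12.12]{engelking}).

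\begin{theorem}\label{theorem_dugundji}
The following statements hold:
\begin{enumerate}
\item Coset spaces of compact groups are Dugundji,
\item Dugundji compacta of weight at most $\cccc$ are separable,
\item Each non-isolated point of a Dugundji compactum is the limit of a sequence of other points,
\item If $\kappa$ is infinite and the points of character at most $\kappa$ are dense in a Dugundji compactum $F$, then $w(F)\leq\kappa$.
\end{enumerate}
\end{theorem}

In particular, compact groups of weight at most $\cccc$ are separable.

The identity of a group $G$ is denoted by $1$, and its component by $G^\circ$. A locally compact group $G$ is \emph{almost connected} if $G/G^\circ$ is compact; such a group is $\sigma$-compact. We write $\NN(G)$ for the family of compact normal subgroups $N$ such that $G/N$ is a Lie group. This family is closed under finite intersections. A \emph{one-parameter subgroup} of $G$ is a continuous homomorphism $\RRR\longrightarrow G$. For the next two theorems, see \cite[Chapter IV]{montgomery_zippin} and \cite[Chapter 9]{hofmann_morris} respectively.

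\begin{theorem}\label{theorem_lie}
Every locally compact group has an open almost connected subgroup. If $G$ is almost connected then each neighborhood of $1$ contains a member of $\NN(G)$, and for $N\in\NN(G)$ each one-parameter subgroup of $G/N$ lifts to one of $G$.
\end{theorem}

\begin{theorem}\label{theorem_structure}
Let $K$ be a compact connected group, let $Z$ be the identity component of its center, and let $S$ be its commutator subgroup. Then $S$ is closed, $K=ZS$, and $S$ is the image under a continuous homomorphism of a product of at most $w(K)+\omega$ compact connected Lie groups.
\end{theorem}

Set $\TTT=\RRR/\ZZZ$. Given a discrete abelian group $A$, all groups of the form $\Hom(A,\cdot)$ carry the topology of pointwise convergence, and $\exp:\Hom(A,\RRR)\longrightarrow\Hom(A,\TTT)$ is reduction modulo $\ZZZ$. The compact connected abelian groups are the groups $\Hom(A,\TTT)$ with $A$ torsion-free, and for these $\exp$ has dense range. We say that $A$ is a \emph{Whitehead group} if $\Ext(A,\ZZZ)=0$. In this case $A$ is torsion-free, and every homomorphism from $A$ into a quotient of $\RRR$ by $\ZZZ$, or of $\ZZZ$ by $\ell\ZZZ$, lifts to $\RRR$ or to $\ZZZ$ respectively. For the following facts, see \cite[Theorem 8.30]{hofmann_morris} and \cite[Section 99]{fuchs}.

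\begin{theorem}[Dixmier; Stein; Rotman]\label{theorem_whitehead}
A torsion-free abelian group $A$ is a Whitehead group if and only if $\Hom(A,\TTT)$ is arcwise connected. If $A$ is a Whitehead group then so are its subgroups, its countable subgroups are free, and each finite subset of $A$ lies in a finitely generated free direct summand.
\end{theorem}

All actions are jointly continuous. We will call an action of $G$ on $X$ \emph{standard} if $G$ is almost connected, the action is faithful and transitive, and the maps $g\mapsto gx$ are open. If $N$ is a compact normal subgroup of $G$, the orbit space $X/N$ is then a coset space of $G/N$. When $N\in\NN(G)$, it is a second countable manifold on which $G/N$ acts smoothly.

\begin{lemma}\label{lemma_standard}
Every coset space of a locally compact group is a topological sum of spaces that carry standard actions. If $G$ has a standard action on $X$ then $X$ is $\sigma$-compact and $w(G)\leq w(X)+\omega$.
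\end{lemma}
\begin{proof}
For the first statement, take the orbits of an open almost connected subgroup, and divide this subgroup by the kernel of its action on each orbit. For the second, fix a base $\BB$ for $X$ of size $w(X)$ that consists of relatively compact sets. The sets $\{g\in G:g\overline{B}\subseteq B'\}$, where $B,B'\in\BB$ and $\overline{B}\subseteq B'$, are open, and their intersection is $\{1\}$ by faithfulness. As $G$ is locally compact, it follows that $\chi(1,G)\leq w(X)+\omega$. Since $G$ is $\sigma$-compact, the same bound holds for $w(G)$.
\end{proof}

\section{Twists: a general criterion}\label{section_twists}

In this section, $G$ is a topological group acting on spaces $X$ and $M$, and $\pi:X\longrightarrow M$ is continuous and equivariant. The point of the next definition is that a map on $X$ of a suitable form is a homeomorphism as soon as its shadow on $M$ is one.

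\begin{definition}
A \emph{twist} is a continuous $\varphi:M\longrightarrow G$ such that the map $\overline{\varphi}(m)=\varphi(m)m$ belongs to $\HH(M)$. We then set $\widehat{\varphi}(x)=\varphi\big(\pi(x)\big)x$ for $x\in X$. Given $U\subseteq G$ and $W\subseteq M$, a twist $\varphi$ is \emph{$(U,W)$-small} if $\varphi[M]\subseteq U$ and $\varphi(m)=1$ for all $m\notin W$.
\end{definition}

Notice that $\pi\circ\widehat{\varphi}=\overline{\varphi}\circ\pi$. The twists form a group, with product and inverse given by
$$
(\psi\ast\varphi)(m)=\psi\big(\overline{\varphi}(m)\big)\varphi(m)\text{ and }\varphi^-(m)=\varphi\big(\overline{\varphi}^{\,-1}(m)\big)^{-1}.
$$
Both $\varphi\mapsto\overline{\varphi}$ and $\varphi\mapsto\widehat{\varphi}$ turn $\ast$ into composition. In particular, $\widehat{\varphi}\in\HH(X)$ for every twist $\varphi$. If $\varphi$ is $(U,W)$-small then $\overline{\varphi}$ fixes every point outside $W$, hence it maps $W$ onto $W$, and $\varphi^-$ is $(U^{-1},W)$-small. If moreover $\psi$ is $(V,W)$-small then $\psi\ast\varphi$ is $(VU,W)$-small.

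\begin{definition}\label{definition_flexible}
The map $\pi$ is \emph{flexible} if there are countable sets of twists $T_{x,y}$ for $x,y\in X$ with the following properties:
\begin{itemize}
\item $\widehat{\varphi}(x)=y$ for all $\varphi\in T_{x,y}$,
\item If $x\in X$, $U$ is a neighborhood of $1$ and $W$ is an open neighborhood of $\pi(x)$, then $\{y\in X:T_{x,y}\text{ has a $(U,W)$-small element}\}$ is a neighborhood of $x$.
\end{itemize}
\end{definition}

It is essential that $T_{x,y}$ does not depend on $U$, since this is what will make the poset below $\sigma$-centered. The proof follows the outline of \cite[Theorem 7.1]{medini_steprans}, with promises about neighborhoods of $1$ taking over the role of the coordinates.

\begin{theorem}\label{theorem_criterion}
Let $D$ and $E$ be countable dense subsets of $X$. Assume that:
\begin{itemize}
\item $G$ is complete in its right uniformity and $\chi(1,G)<\pppp$,
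\item $M$ is Polish and $\pi$ is flexible,
\item $\pi\re D$ and $\pi\re E$ are injective.
\end{itemize}
Then some element of $\HH(X)$ maps $D$ onto $E$.
\end{theorem}
\begin{proof}
Fix a compatible complete metric $\di$ on $M$, a base $\UU$ at $1$ of size less than $\pppp$, and sets $T_{x,y}$ as in Definition \ref{definition_flexible}. By closing off in $\omega$ steps, find a countable set $Y$ with $D\cup E\subseteq Y\subseteq X$ and a countable group of twists $\Gamma$ such that $\widehat{\varphi}[Y]=Y$ for all $\varphi\in\Gamma$, and $T_{x,y}\subseteq\Gamma$ for all $x,y\in Y$.

Let $\PPP$ consist of the triples $(s,\sigma,P)$ that satisfy the following conditions, where $s=(\varphi_0,\ldots,\varphi_n)$ and $\Phi_i=\varphi_i\ast\cdots\ast\varphi_0$:
\begin{enumerate}
\item $\varphi_i\in\Gamma$ for $i\leq n$,
\item $\di\big(\overline{\varphi}_{i+1}(m),m\big)\leq 2^{-i}$ and $\di\big(\overline{\Phi}_{i+1}^{\,-1}(m),\overline{\Phi}_i^{\,-1}(m)\big)\leq 2^{-i}$ for $i<n$ and $m\in M$,
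\item $\sigma$ is a finite subset of $\widehat{\Phi}_n\cap(D\times E)$,
\item $P$ is a finite subset of $\{0,\ldots,n\}\times\UU$,
\item For each $(k,U)\in P$ there is a neighborhood $U'$ of $1$ such that
$$
U'\Phi_i(m)\Phi_k(m)^{-1}\subseteq U\text{ whenever }k\leq i\leq n\text{ and }m\in M.
$$
\end{enumerate}
A condition extends another if it does so in each of the three coordinates. Finitely many conditions with the same $s$ and $\sigma$ have a common extension, obtained by taking the union of their third coordinates. So $\PPP$ is $\sigma$-centered.

\noindent\textbf{Claim 1.} Let $(s,\sigma,P)\in\PPP$, and let $x\in X$ satisfy $\pi(x)\notin\pi[\ran(\sigma)]$. Then there are a symmetric neighborhood $V$ of $1$ and an open $W\ni\pi(x)$ such that $(s^\frown(\varphi),\sigma,P)\in\PPP$ for every $(V,W)$-small $\varphi\in\Gamma$.

\noindent\textit{Proof.} Let $s=(\varphi_0,\ldots,\varphi_n)$. Choose $W$ disjoint from $\pi[\ran(\sigma)]$, and such that both $W$ and $\overline{\Phi}_n^{\,-1}[W]$ have diameter at most $2^{-n}$. This takes care of $(2)$ and $(3)$. Choose $V$ so that $VV\subseteq U'$ for each of the finitely many witnesses $U'$ in $(5)$. Since $(\varphi\ast\Phi_n)(m)\in V\Phi_n(m)$, the set $V$ witnesses $(5)$ for the longer sequence. $\blacksquare$

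\noindent\textbf{Claim 2.} For each $d\in D$, the conditions with $d\in\dom(\sigma)$ are dense.

\noindent\textit{Proof.} Suppose that $d\notin\dom(\sigma)$, and set $x=\widehat{\Phi}_n(d)\in Y$. As $\pi\re D$ and $\overline{\Phi}_n$ are injective, we have $\pi(x)\notin\pi[\ran(\sigma)]$. Take $V$ and $W$ from Claim 1. Since $E$ is dense, there are $e\in E$ and a $(V,W)$-small $\varphi\in T_{x,e}$. Then $(s^\frown(\varphi),\sigma\cup\{(d,e)\},P)\in\PPP$. $\blacksquare$

\noindent\textbf{Claim 3.} For each $e\in E$, the conditions with $e\in\ran(\sigma)$ are dense.

\noindent\textit{Proof.} Suppose that $e\notin\ran(\sigma)$. As $\pi\re E$ is injective, Claim 1 applies to $x=e$, yielding $V$ and $W$. Since $\widehat{\Phi}_n[D]$ is dense, there are $d\in D$ and a $(V,W)$-small $\psi\in T_{e,y}$, where $y=\widehat{\Phi}_n(d)\in Y$. Then $(s^\frown(\psi^-),\sigma\cup\{(d,e)\},P)\in\PPP$. $\blacksquare$

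One can always append the constant twist $1$ to $s$, and one can always add $(n,U)$ to $P$ for a given $U\in\UU$. So Bell's Theorem gives a filter whose first coordinates form an infinite sequence $(\varphi_i:i\in\omega)$, whose second coordinates form a bijection $\sigma:D\longrightarrow E$, and whose third coordinates mention every $U\in\UU$.

By $(5)$, for each $U\in\UU$ there is $k$ such that $\Phi_i(m)\Phi_k(m)^{-1}\in U$ for all $i\geq k$ and $m\in M$. Hence the $\Phi_i$ are uniformly Cauchy, and they converge uniformly to a continuous $\Phi:M\longrightarrow G$. By $(2)$ and Theorem \ref{theorem_convergence}, the maps $\overline{\Phi}_i$ converge to a homeomorphism, which must be $m\mapsto\Phi(m)m$. So $\Phi$ is a twist. Given $d\in D$, condition $(3)$ shows that $\widehat{\Phi}_i(d)=\sigma(d)$ for infinitely many $i$, hence $\widehat{\Phi}(d)=\sigma(d)$. Therefore $\widehat{\Phi}[D]=E$.
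\end{proof}

\section{Short routes: compact groups}\label{section_compact}

In the connected case, twists will be made from one-parameter subgroups. The next definition isolates what is needed of them.

\begin{definition}\label{definition_routes}
Let $G$ act on $X$. A \emph{route} of length $r$ from $x$ to $y$ is a tuple $(v_1,\ldots,v_r)$ of one-parameter subgroups of $G$ such that $v_r(1)\cdots v_1(1)x=y$. Given $U\subseteq G$, a one-parameter subgroup $v$ is \emph{$U$-small} if $v(t)\in U$ for all $t\in[0,1]$, and a route is \emph{$U$-small} if all its entries are.

The action has \emph{short routes at $x$} if there are $r\in\omega$ and, for each $y\in X$, a countable set $R_y$ of routes of length $r$ from $x$ to $y$, such that
$$
\{y\in X:R_y\text{ has a $U$-small element}\}
$$
is a neighborhood of $x$ for every neighborhood $U$ of $1$.
\end{definition}

The openness of $\exp$ in the next lemma is known (see \cite{hofmann_morris_poguntke}); we include the short argument. The separability of the kernel is what produces countable sets of routes.

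\begin{lemma}\label{lemma_exponential}
Let $A$ be a Whitehead group with $|A|\leq\cccc$. Then $\exp:\Hom(A,\RRR)\longrightarrow\Hom(A,\TTT)$ is an open surjection, and its kernel $\Hom(A,\ZZZ)$ is separable.
\end{lemma}
\begin{proof}
Surjectivity follows from $\Ext(A,\ZZZ)=0$. By Theorem \ref{theorem_whitehead}, the sets
$$
\{v\in\Hom(A,\RRR):|v(a_i)|<\varepsilon\text{ for }i<k\}
$$
form a base at $0$, where $0<\varepsilon<1/2$ and $\{a_i:i<k\}$ is a basis of a free summand $A_0$ of $A$. Write $A=A_0\oplus A_1$. If $\gamma\in\Hom(A,\TTT)$ sends each $a_i$ within $\varepsilon$ of $0$, then $\gamma$ has a lift in the above set: lift $\gamma\re A_0$ by choosing small values on the basis, and lift $\gamma\re A_1$ in any way. Hence $\exp$ is open.

For each prime $\ell$, the compact group $\Hom(A,\ZZZ/\ell\ZZZ)$ has weight at most $\cccc$, so it has a countable dense subset. Lift the elements of all these sets to $\Hom(A,\ZZZ)$, and let $\Lambda$ be the countable group generated by the lifts. To prove that $\Lambda$ is dense, it suffices to show that it restricts onto $\Hom(A_0,\ZZZ)$ for every finitely generated free summand $A_0$ of $A$. Let $Q$ be the cokernel of this restriction map. For each prime $\ell$, restriction maps $\Hom(A,\ZZZ/\ell\ZZZ)$ continuously onto the finite group $\Hom(A_0,\ZZZ/\ell\ZZZ)$, so it also maps our dense subset onto that group. It follows that $Q=\ell Q$. Being finitely generated and divisible, $Q$ is trivial.
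\end{proof}

\begin{lemma}\label{lemma_compact}
Let $K$ be a compact connected group with $w(K)\leq\cccc$ that acts transitively on a space $F$, and let $x\in F$. Let $A$ be the group of continuous homomorphisms $K\longrightarrow\TTT$ that vanish on the stabilizer $K_x$. Then:
\begin{enumerate}
\item $F$ has a countable dense subset contained in one arc component,
\item $F$ is arcwise connected if and only if $A$ is a Whitehead group,
\item If $F$ is arcwise connected then the action has short routes at $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $K=ZS$ as in Theorem \ref{theorem_structure}, and fix a continuous surjective homomorphism $q:L\longrightarrow S$, where $L=\prod_{i\in I}L_i$ is a product of at most $\cccc$ compact connected Lie groups. Identify $Z$ with $\Hom(C,\TTT)$, where $C$ is torsion-free and $|C|\leq\cccc$. Since $\Hom(C,\RRR)$ is a product of at most $\cccc$ lines, the space $\Hom(C,\RRR)\times L$ is separable and arcwise connected. Its image under $(v,s)\mapsto\exp(v)q(s)x$ is dense in $F$, which proves $(1)$.

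The group $B=K/SK_x$ is compact, connected and abelian, and we identify it with $\Hom(A,\TTT)$. Define $\rho:F\longrightarrow B$ by $\rho(gx)=gSK_x$. This is a continuous equivariant surjection, and its fiber through $x$ is $Sx$. If $F$ is arcwise connected then so is $B$, hence $A$ is a Whitehead group.

From now on, assume that $A$ is a Whitehead group. We will construct non-empty sets $R_y$ as in Definition \ref{definition_routes} with $r=2$. Since a route yields a path, this will finish the proofs of both $(2)$ and $(3)$.

As $Z$ maps onto $B$, we may regard $A$ as a subgroup of $C$, in such a way that $Z\longrightarrow B$ is restriction to $A$. A linear projection of $C\otimes\QQQ$ onto $A\otimes\QQQ$ gives a continuous linear map $v\mapsto v^\ast$ from $\Hom(A,\RRR)$ to $\Hom(C,\RRR)$ such that $v^\ast$ extends $v$. Set $a_v(t)=\exp(tv^\ast)$. Then $a_v$ is a one-parameter subgroup of $Z$, and the image of $a_v(1)$ in $B$ is $\exp(v)$.

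Next, fix a norm on the Lie algebra of each $L_i$. The exponential map of $L_i$ is onto. So, given $s\in L$, we can choose a logarithm $\xi_i$ of $s(i)$ of least norm for each $i$, then set $b_s(t)=q\big((\exp(t\xi_i))_{i\in I}\big)$. This is a one-parameter subgroup with $b_s(1)=q(s)$.

Fix $y\in F$. By Lemma \ref{lemma_exponential}, the set $\{v\in\Hom(A,\RRR):\exp(v)=\rho(y)\}$ is a coset of a separable group; let $\Lambda_y$ be a countable dense subset of it. For $v\in\Lambda_y$, the point $a_v(1)^{-1}y$ lies in $Sx$. Hence
$$
\{s\in L:q(s)x=a_v(1)^{-1}y\}
$$
is a coset of a compact group of weight at most $\cccc$; let $\Sigma_{y,v}$ be a countable dense subset of it. Define
$$
R_y=\{(b_s,a_v):v\in\Lambda_y\text{ and }s\in\Sigma_{y,v}\}.
$$
This is a non-empty countable set of routes from $x$ to $y$.

Finally, let $U$ be a neighborhood of $1$ in $K$. The set $q^{-1}[U]$ contains a box that restricts only finitely many coordinates, and points near $1$ in a Lie group have small logarithms. So there is an open $U_1\ni 1$ in $L$ such that $b_s$ is $U$-small for all $s\in U_1$. As $L$ is compact, its orbit map onto $Sx$ is open. Hence $q[U_1]x=O\cap Sx$ for some open $O\ni x$. By continuity and the compactness of $[0,1]$, there are an open $U_2\ni 0$ in $\Hom(A,\RRR)$ and a neighborhood $V$ of $x$ such that $a_v$ is $U$-small and $a_v(1)^{-1}V\subseteq O$ for all $v\in U_2$.

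By Lemma \ref{lemma_exponential}, the set $V\cap\rho^{-1}\big[\exp[U_2]\big]$ is a neighborhood of $x$. Let $y$ belong to it. By density, there is $v\in\Lambda_y\cap U_2$. Then $a_v(1)^{-1}y\in O\cap Sx$, so by density again there is $s\in\Sigma_{y,v}\cap U_1$. The route $(b_s,a_v)\in R_y$ is $U$-small.
\end{proof}

\section{Short routes: locally compact groups}\label{section_locally_compact}

Throughout this section, we fix a standard action of $G$ on $X$, and we assume that $w(X)\leq\cccc$. By Lemma \ref{lemma_standard}, we also have $w(G)\leq\cccc$. Our goal is Theorem \ref{theorem_flexible}, which verifies the main hypothesis of Theorem \ref{theorem_criterion}. We begin with the classical local splitting of $X$.

\begin{lemma}\label{lemma_chart}
Let $x\in X$ and $N\in\NN(G)$. Then there are $k\in\omega$, $\varepsilon>0$ and one-parameter subgroups $u_1,\ldots,u_k$ of $G$ such that
$$
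\theta(t,z)=u_1(t_1)\cdots u_k(t_k)z
$$
defines a homeomorphism of $(-\varepsilon,\varepsilon)^k\times Nx$ onto an open subset of $X$.
\end{lemma}
\begin{proof}
Choose one-parameter subgroups of $G/N$ whose velocities form a basis of the tangent space of $X/N$ at the point $Nx$, and lift them to $u_1,\ldots,u_k$. Write $u(t)=u_1(t_1)\cdots u_k(t_k)$. By the inverse function theorem, $t\mapsto u(t)Nx$ is a homeomorphism of some cube $(-\varepsilon,\varepsilon)^k$ onto an open subset of $X/N$. Let $O$ be the preimage of this set in $X$, and let $t(y)$ be the parameter of $Ny$ for $y\in O$. Then $y\mapsto\big(t(y),u(t(y))^{-1}y\big)$ is a continuous inverse of $\theta$.
\end{proof}

The components of $Nx$ are the orbits of $N^\circ$, because the corresponding orbit space is a coset space of the profinite group $N/N^\circ$. So Lemma \ref{lemma_compact} applies to each of them.

\begin{lemma}\label{lemma_arcs}
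Either $X$ is totally disconnected or every point of $X$ lies on an arc.
\end{lemma}
\begin{proof}
By homogeneity, it is enough to find one arc. Apply Lemma \ref{lemma_chart}. There is an arc if $k\geq 1$. By Lemma \ref{lemma_compact}$(1)$, there is also one if $Nx$ has a non-degenerate component. In the remaining case, $Nx$ is compact, open and totally disconnected, hence $X$ is totally disconnected.
\end{proof}

\begin{proposition}\label{proposition_routes}
Let $x\in X$ and $N\in\NN(G)$. The following are equivalent:
\begin{enumerate}
\item $X$ is locally arcwise connected,
\item $Nx$ has finitely many components, all of them arcwise connected,
\item The action has short routes at $x$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $(1)$ holds then the compact space $Nx$ is locally arcwise connected by Lemma \ref{lemma_chart}, and $(2)$ follows.

Assume that $(2)$ holds. Then $N^\circ x$ is open in $Nx$, and the action of $N^\circ$ on it has short routes at $x$ by Lemma \ref{lemma_compact}. Let the sets $R'_z$ witness this. If $y=\theta(t,z)$ with $z\in N^\circ x$, let $R_y$ consist of the routes in $R'_z$ followed by the one-parameter subgroups $\lambda\mapsto u_j(\lambda t_j)$ for $j=k,\ldots,1$. For all other $y$, set $R_y=\varnothing$. The added entries are $U$-small when $t$ is close enough to $0$, so $(3)$ holds.

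Assume that $(3)$ holds, and let $O\ni x$ be open. Choose a neighborhood $U$ of $1$ with $U^rx\subseteq O$. A $U$-small route of length $r$ from $x$ traces a path inside $O$. So $x$ is in the interior of its arc component in $O$, and $(1)$ follows by homogeneity.
\end{proof}

\begin{theorem}\label{theorem_flexible}
Assume that $X$ is totally disconnected or locally arcwise connected. Let $N_0\supseteq N_1\supseteq\cdots$ belong to $\NN(G)$, set $N=\bigcap_{k\in\omega}N_k$, and let $\pi:X\longrightarrow M=X/N$ be the quotient map. Then $M$ is Polish and $\pi$ is flexible.
\end{theorem}
\begin{proof}
Set $M_k=X/N_k$ for $k\in\omega$.

\noindent\textbf{Claim 1.} The preimages of the open subsets of the $M_k$ form a base for $M$.

\noindent\textit{Proof.} Let $W\ni m$ be open in $M$. The open set $\{g\in G:gm\in W\}$ contains $N$. By compactness, it contains $VN_k$ for some $k$ and some open $V\ni 1$. The set $VN_km=N_kVm$ is the preimage of an open subset of $M_k$, and it lies in $W$. $\blacksquare$

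So $M$ is second countable and locally compact, hence Polish.

First assume that $X$ is totally disconnected. Then $G^\circ$ acts trivially, so $G$ is profinite and each $N_k$ is open. Given $x,y\in X$ and $k\in\omega$, choose a countable dense subset $C_{x,y,k}$ of $\{g\in N_k:gx=y\}$. This is possible because the latter set is empty or a coset of a compact group of weight at most $\cccc$. For $g\in C_{x,y,k}$, the function that equals $g$ on the clopen set $N_k\pi(x)$ and $1$ elsewhere is a twist. Let $T_{x,y}$ consist of all these twists. Given open sets $U\ni 1$ and $W\ni\pi(x)$, use Claim 1 to find $k$ with $N_k\pi(x)\subseteq W$. For every $y$ in the open set $(U\cap N_k)x$, the set $C_{x,y,k}$ meets $U$. So $T_{x,y}$ has a $(U,W)$-small element.

Now assume that $X$ is locally arcwise connected. By Claim 1, there is a countable family $\BB$ of functions $\beta:M\longrightarrow[0,1]$ with the following properties:
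\begin{itemize}
\item Each $\beta\in\BB$ is the pullback of a smooth, compactly supported function on some $M_k$,
\item For each open $W\subseteq M$ and $m\in W$, some $\beta\in\BB$ equals $1$ near $m$ and vanishes outside $W$.
\end{itemize}
Given $\beta\in\BB$ and a one-parameter subgroup $v$, set $\varphi_{\beta,v}(m)=v\big(\beta(m)\big)$.

\noindent\textbf{Claim 2.} For each $\beta\in\BB$ there is a neighborhood $U_\beta$ of $1$ such that $\varphi_{\beta,v}$ is a twist whenever $v$ is $U_\beta$-small.

\noindent\textit{Proof.} Let $\beta$ come from the function $\beta'$ on $M_k$. Each $\xi$ in the Lie algebra of $G/N_k$ defines a vector field on $M_k$. Since $\beta'$ has compact support, $\xi\mapsto\sup|\xi\beta'|$ is a seminorm on this finite-dimensional space. In a Lie group, a one-parameter subgroup that stays near $1$ on $[0,1]$ has a generator near $0$. So we can choose $U_\beta$ such that $t\mapsto\beta\big(v(t)m\big)$ is $(1/2)$-Lipschitz for all $U_\beta$-small $v$ and all $m\in M$.

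Fix such a $v$, and let $m'\in M$. The solutions of $v\big(\beta(m)\big)m=m'$ are exactly the points $m=v(-t)m'$ for which $t=\beta\big(v(-t)m'\big)$. By the contraction principle, there is exactly one such $t\in[0,1]$, and it depends continuously on $m'$. Hence $m\mapsto v\big(\beta(m)\big)m$ is a homeomorphism. $\blacksquare$

Fix $x\in X$. By Proposition \ref{proposition_routes}, we can take $r$ and $R_y$ as in Definition \ref{definition_routes}. Let $T_{x,y}$ be the set of all
$$
\varphi=\varphi_{\beta,v_r}\ast\cdots\ast\varphi_{\beta,v_1},\text{ where }\beta\in\BB\text{ and }(v_1,\ldots,v_r)\in R_y,
$$
such that each factor is a twist and $\widehat{\varphi}(x)=y$. This set is countable.

Given $U$ and $W$ as in Definition \ref{definition_flexible}, pick $\beta\in\BB$ that vanishes outside $W$ and equals $1$ on a neighborhood $W'$ of $\pi(x)$. Pick a neighborhood $V\subseteq U_\beta$ of $1$ such that $V^r\subseteq U$ and $V^r\pi(x)\subseteq W'$. For all $y$ in some neighborhood of $x$, there is a $V$-small route $(v_1,\ldots,v_r)\in R_y$. Each $\varphi_{\beta,v_i}$ is then a $(V,W)$-small twist, so their product $\varphi$ is $(U,W)$-small. All the points $v_i(1)\cdots v_1(1)x$ lie over $W'$, where $\beta=1$. Hence $\widehat{\varphi}(x)=y$, and $\varphi\in T_{x,y}$.
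\end{proof}

\section{Obstructions}\label{section_obstructions}

Both necessary conditions will be derived from the following test. Part $(1)$ is the argument behind \cite[Theorem 3.3]{hrusak_zamora_aviles} and \cite[Theorem 8.1]{medini_steprans}, while part $(2)$ is in the spirit of \cite{fitzpatrick}.

\begin{lemma}\label{lemma_test}
Let $O$ be an open subset of a $\CDH$ space $X$, let $D$ be a countable dense subset of $O$, and let $x\in O$.
\begin{enumerate}
\item If each non-isolated point of $X$ is the limit of a sequence of other points, then some sequence in $D$ converges to $x$.
\item If each point of $X$ lies on an arc, then some path in $O$ joins $x$ to a point of $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D'$ be the union of $D\cup\{x\}$ with a countable dense subset of $X\setminus\overline{O}$. Under the hypothesis of $(1)$, closing off in $\omega$ steps gives a countable dense $E\subseteq X$ in which each non-isolated point is the limit of a sequence of other points of $E$. Since $X$ is $\CDH$, the set $D'$ has the same property, and $(1)$ follows. (If $x$ is isolated then $x\in D$.) Under the hypothesis of $(2)$, we similarly get a countable dense $E$ each of whose points lies on an arc $I$ such that $E\cap I$ is dense in $I$. Again $D'$ has this property, and $(2)$ follows.
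\end{proof}

For products, dense sets that are not sequentially dense can be written down coordinatewise. In general, we will build them along a tower.

\begin{theorem}\label{theorem_tower}
Let $F$ be a Dugundji compactum with $w(F)\leq\cccc$, and let $x\in F$ satisfy $\chi(x,F)\geq\pppp$. Then $F$ has a countable dense subset in which no sequence converges to $x$.
\end{theorem}
\begin{proof}
Fix a system $(F_\alpha:\alpha\leq\tau)$ as in Section \ref{section_preliminaries} with $F=F_\tau$. Write $z\re\alpha$ for the projection of $z$ to $F_\alpha$, and $c_\alpha(z)\in[0,1]^\omega$ for the last coordinate of $z\re(\alpha+1)$. Let $S$ be the set of $\alpha<\tau$ such that $x\re\alpha$ has more than one preimage in $F_{\alpha+1}$. By transfinite induction, $x$ is the only $z\in F$ with $c_\alpha(z)=c_\alpha(x)$ for all $\alpha\in S$. So $\chi(x,F)\leq|S|+\omega$, and therefore $|S|\geq\pppp$. Let $(\alpha_\xi:\xi<\pppp)$ list the first $\pppp$ elements of $S$ in increasing order, and let $\lambda$ be their supremum. For $\alpha<\lambda$, let $\xi(\alpha)<\pppp$ be the order type of $S\cap\alpha$.

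For each $\xi<\pppp$, there is an open neighborhood $V_\xi$ of $x\re(\alpha_\xi+1)$ such that every point of $F_{\alpha_\xi}$ has a preimage outside $V_\xi$. Indeed, take disjoint open sets $V$ and $V'$ around $x\re(\alpha_\xi+1)$ and another preimage of $x\re\alpha_\xi$ respectively. Then let $V_\xi$ consist of the points of $V$ whose projection lies in the projection of $V'$, which is open.

Using $\pppp=\tttt$, fix a $\subseteq^\ast$-decreasing sequence $(A_\xi:\xi<\pppp)$ of infinite subsets of $\omega$ with no infinite pseudointersection. We may assume that $n\notin A_{n+1}$ for all $n\in\omega$. Also fix a dense subset $\{e_m:m\in\omega\}$ of $F_\lambda$.

\noindent\textbf{Claim 1.} There are $d_{m,n}\in F_\lambda$ for $m,n\in\omega$ such that:
\begin{enumerate}
\item $(d_{m,n}\re\alpha:n\in A_{\xi(\alpha)})$ converges to $e_m\re\alpha$ for all $\alpha<\lambda$ and $m\in\omega$,
\item $d_{m,n}\re(\alpha_\xi+1)\notin V_\xi$ whenever $n\notin A_{\xi+1}$.
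\end{enumerate}

\noindent\textit{Proof.} We define $d_{m,n}\re\alpha$ by recursion on $\alpha$. At a limit stage $\alpha$ there is nothing to choose. Condition $(1)$ persists there, because the topology of $F_\alpha$ is generated by the earlier stages and $A_{\xi(\alpha)}\subseteq^\ast A_{\xi(\beta)}$ for $\beta<\alpha$.

Now suppose that stage $\alpha$ is done. If $\alpha=\alpha_\xi$ and $n\notin A_{\xi+1}$, choose a preimage of $d_{m,n}\re\alpha$ outside $V_\xi$. Otherwise, choose a preimage whose last coordinate is as close as possible to $c_\alpha(e_m)$, in a fixed metric on $[0,1]^\omega$. The second rule applies to all $n\in A_{\xi(\alpha+1)}$. Given $\varepsilon>0$, the points of $F_\alpha$ having a preimage whose last coordinate is within $\varepsilon$ of $c_\alpha(e_m)$ form a neighborhood of $e_m\re\alpha$, since the bonding map is open. This neighborhood contains $d_{m,n}\re\alpha$ for all but finitely many $n\in A_{\xi(\alpha+1)}$. Hence $(1)$ holds at $\alpha+1$. $\blacksquare$

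\noindent\textbf{Claim 2.} The set $D_\lambda=\{d_{m,n}:m,n\in\omega\}$ is dense in $F_\lambda$, and no sequence in it converges to $x\re\lambda$.

\noindent\textit{Proof.} By $(1)$, every $e_m$ lies in the closure of $D_\lambda$. Suppose that $(d_{m_j,n_j}:j\in\omega)$ converges to $x\re\lambda$. By $(2)$, for each $\xi<\pppp$ we have $n_j\in A_{\xi+1}$ for all but finitely many $j$. As $n\notin A_{n+1}$, no number occurs infinitely often among the $n_j$. So $\{n_j:j\in\omega\}$ is an infinite pseudointersection of the $A_\xi$, a contradiction. $\blacksquare$

The fibers of $F\longrightarrow F_\lambda$ are Dugundji compacta of weight at most $\cccc$, so they are separable. Choose a countable dense subset of the fiber over each point of $D_\lambda$, and let $D$ be the union of these sets. Since $F\longrightarrow F_\lambda$ is open, $D$ is dense in $F$. By Claim 2, no sequence in $D$ converges to $x$.
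\end{proof}

\begin{corollary}\label{corollary_weight}
Let $X$ be a $\CDH$ space in which each non-isolated point is the limit of a sequence of other points. If an open subset of $X$ is homeomorphic to $\RRR^k\times F$, where $k\in\omega$ and $F$ is a Dugundji compactum, then $w(F)<\pppp$.
\end{corollary}
\begin{proof}
The space $F$ is separable, so $w(F)\leq\cccc$. Applying Lemma \ref{lemma_test}$(1)$ to sets of the form $\QQQ^k\times Q$, we see that each point of $F$ is the limit of a sequence in each countable dense $Q\subseteq F$. By Theorem \ref{theorem_tower}, all points of $F$ have character less than $\pppp$. Since $\pppp$ is regular and uncountable, the characters of the points of a countable dense set are bounded below $\pppp$. Now apply Theorem \ref{theorem_dugundji}$(4)$.
\end{proof}

Taking $X=F$ and using Theorem \ref{theorem_dugundji}$(3)$, we obtain the following.

\begin{corollary}\label{corollary_dugundji}
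Every $\CDH$ Dugundji compactum has weight less than $\pppp$.
\end{corollary}

\section{The main result and its corollaries}\label{section_main}

We can now put the pieces together. When the acting group is compact, separability is automatic in conditions $(2)$ and $(3)$ below, by Theorem \ref{theorem_dugundji}.

\begin{theorem}\label{theorem_main}
Let $X$ be a coset space of a locally compact group. The following are equivalent:
\begin{enumerate}
\item $X$ is $\CDH$,
\item $X$ is separable, $w(X)<\pppp$, and $X$ is totally disconnected or locally arcwise connected,
\item $X$ is separable, $w(X)<\pppp$, and $X$ is strongly locally homogeneous.
\end{enumerate}
\end{theorem}
\begin{proof}
Each condition includes separability. So we may assume that $w(X)\leq\cccc$ and, by Lemma \ref{lemma_standard}, that $X$ is the sum of countably many $\sigma$-compact spaces carrying standard actions. Let $Y$ be one of these summands, with acting group $G$. Since $X$ is homogeneous and $Y$ is clopen, $X$ is totally disconnected or locally arcwise connected exactly when $Y$ is. By Lemma \ref{lemma_arcs}, if $X$ is not totally disconnected then each of its points lies on an arc.

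\noindent\textbf{Claim 1.} $(2)$ implies $(1)$.

\noindent\textit{Proof.} It is enough to show that each summand $Y$ is $\CDH$. Let $D$ and $E$ be countable dense subsets of $Y$. For distinct $x,y\in D\cup E$, the neighborhood $\{g\in G:gx\neq y\}$ of $1$ contains a member of $\NN(G)$. Hence there is a decreasing sequence in $\NN(G)$, with intersection $N$, such that $\pi:Y\longrightarrow Y/N$ is injective on $D\cup E$. By Theorem \ref{theorem_flexible}, the space $Y/N$ is Polish and $\pi$ is flexible. The group $G$ is complete because it is locally compact, and $\chi(1,G)<\pppp$ by Lemma \ref{lemma_standard}. So Theorem \ref{theorem_criterion} applies. $\blacksquare$

\noindent\textbf{Claim 2.} $(1)$ implies $(2)$.

\noindent\textit{Proof.} Fix $x\in Y$ and $N\in\NN(G)$, and set $F=Nx$. By Theorem \ref{theorem_dugundji} and Lemma \ref{lemma_chart}, the space $F$ is Dugundji and $x$ has an open neighborhood homeomorphic to $\RRR^k\times F$. By homogeneity and Theorem \ref{theorem_dugundji}$(3)$, Corollary \ref{corollary_weight} applies, so $w(F)<\pppp$. Countably many translates of this neighborhood cover $X$, hence $w(X)<\pppp$.

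Now assume that $X$ is not totally disconnected. Applying Lemma \ref{lemma_test}$(2)$ to sets of the form $\QQQ^k\times Q$, we see that every arc component of $F$ meets every countable dense $Q\subseteq F$. In particular, the space of components of $F$ is countable. Being also compact and homogeneous, it is finite. By Lemma \ref{lemma_compact}$(1)$, we can choose $Q$ so that it meets only one arc component within each component of $F$. It follows that the components of $F$ are arcwise connected. By Proposition \ref{proposition_routes}, the space $Y$ is locally arcwise connected. $\blacksquare$

\noindent\textbf{Claim 3.} $(2)$ implies $(3)$.

\noindent\textit{Proof.} If $X$ is totally disconnected then it is zero-dimensional and homogeneous, so \cite[Proposition 2.1]{medini_steprans} applies. Otherwise, let $O$ be a connected open subset of a summand $Y$, and let $x\in O$. Choose an open $V\ni 1$ with $VVx\subseteq O$, and $N\in\NN(G)$ with $N\subseteq V$. If $\pi:Y\longrightarrow Y/N$ is the quotient map, then $W=\pi[Vx]$ is open and $\pi^{-1}[W]\subseteq O$. By Theorem \ref{theorem_flexible}, applied to a constant sequence, $x$ can be sent to every nearby point by a homeomorphism that is the identity outside $O$. So the group of all such homeomorphisms has open orbits in $O$. By connectedness, it is transitive on $O$. $\blacksquare$

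\noindent\textbf{Claim 4.} $(3)$ implies $(2)$.

\noindent\textit{Proof.} Assume that $X$ is not totally disconnected, and let $O\ni x$ be open. Pick an arc $I\subseteq O$ from $x$ to some point $z$. Pick a set $U$ from a base witnessing strong local homogeneity such that $x\in U\subseteq O\setminus\{z\}$. For each $y\in U$, some $h\in\HH(X)$ sends $x$ to $y$ and is the identity outside $U$. Then $h[I]\subseteq O$ joins $y$ to $z$. So $U$ lies in the arc component of $x$ in $O$. $\blacksquare$
\end{proof}

Together with Theorem \ref{theorem_cubes}, this shows when the class contains non-metrizable examples.

\begin{corollary}
There is a non-metrizable $\CDH$ coset space of a locally compact group if and only if $\pppp>\omega_1$.
\end{corollary}

For compact connected groups, the topological condition becomes an algebraic one.

\begin{corollary}\label{corollary_connected}
Let $H$ be a closed subgroup of a compact connected group $K$, and let $A$ be the group of continuous homomorphisms $K\longrightarrow\TTT$ that vanish on $H$. Then $K/H$ is $\CDH$ if and only if $w(K/H)<\pppp$ and $A$ is a Whitehead group. In particular, a compact connected abelian group is $\CDH$ if and only if its dual is a Whitehead group of size less than $\pppp$.
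\end{corollary}
\begin{proof}
We may assume that $w(K/H)<\pppp$ and that $K/H$ is not a singleton. Dividing by the kernel of the action does not change $A$, so we may also assume that the action is standard. By Theorem \ref{theorem_main} and Proposition \ref{proposition_routes} with $N=K$, the space $K/H$ is $\CDH$ exactly when it is arcwise connected. Now apply Lemma \ref{lemma_compact}$(2)$. For the last statement, recall that the weight of an infinite compact abelian group is the size of its dual.
\end{proof}

\begin{corollary}\label{corollary_whitehead}
The following statements are equivalent:
\begin{enumerate}
\item Every Whitehead group of size less than $\pppp$ is free,
\item Every $\CDH$ compact connected abelian group is isomorphic to a power of $\TTT$,
\item Every $\CDH$ compact connected abelian group is homeomorphic to a product of metrizable spaces.
\end{enumerate}
They hold if $\pppp=\omega_1$ and fail under $\MA+\neg\CH$, so they are independent of $\ZFC$.
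\end{corollary}
\begin{proof}
Corollary \ref{corollary_connected} shows that $(1)$ implies $(2)$, and $(2)$ clearly implies $(3)$. Assume $(3)$, and let $A$ be a Whitehead group of size less than $\pppp$. By Corollary \ref{corollary_connected}, the group $K=\Hom(A,\TTT)$ is homeomorphic to a product $\prod_{i\in I}X_i$ of metrizable continua. The first integral \v{C}ech cohomology group of $K$ is isomorphic to $A$ (see \cite[Chapter 8]{hofmann_morris}). By continuity and the K\"{u}nneth formula, it is also isomorphic to $\bigoplus_{i\in I}\check{H}^1(X_i)$. Each summand is countable, hence free by Theorem \ref{theorem_whitehead}. So $A$ is free.

If $\pppp=\omega_1$ then $(1)$ holds by Theorem \ref{theorem_whitehead}. Under $\MA+\neg\CH$ we have $\pppp>\omega_1$, and Shelah \cite{shelah} proved that there is a non-free Whitehead group of size $\omega_1$.
\end{proof}

\section{Optimality}\label{section_optimality}

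For Polish spaces, local connectedness and local arcwise connectedness coincide. The next example shows that they cannot be interchanged in Theorem \ref{theorem_main} when $\pppp>\omega_1$.

\begin{proposition}
There is a connected and locally connected compact abelian group of weight $\omega_1$ that is not $\CDH$, whatever the value of $\pppp$.
\end{proposition}
\begin{proof}
By \cite{eda}, there is an abelian group $A$ of size $\omega_1$ whose countable subgroups are free and such that $\Hom(A,\ZZZ)=0$. Since its subgroups of finite rank are free, its dual is connected and locally connected by Pontryagin's criterion (see \cite[Chapter 8]{hofmann_morris}). By Theorem \ref{theorem_whitehead}, the group $A$ is not a Whitehead group, so Corollary \ref{corollary_connected} applies.
\end{proof}

Local compactness of the acting group is also needed, even when the coset space is compact and metrizable.

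\begin{proposition}
There is a locally arcwise connected metrizable continuum that is a coset space of a Polish group but is not $\CDH$.
\end{proposition}
\begin{proof}
The square of the Menger curve is a homogeneous Peano continuum. By Effros' theorem \cite{effros}, it is a coset space of its homeomorphism group. It is not $2$-homogeneous by \cite{kuperberg}, hence it is not $\CDH$ by \cite{ungar}.
\end{proof}

Finally, the Dugundji hypothesis in Corollary \ref{corollary_dugundji} cannot be omitted. By \cite{hernandez_hrusak_van_mill}, there is in $\ZFC$ a compact $\CDH$ space of weight $\omega_1$, and this is a counterexample whenever $\pppp=\omega_1$.

\end{document}
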